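\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof that the magnitude function determines\\ generic finite metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
O'Hara found four conditions, each of which forces a finite metric space to be determined by its magnitude function. We give a short, self-contained proof of all four cases, using large scales only. The hardest case, that of four points, follows from one determinant identity and divisibility by $2$ and $3$.
\end{abstract}

\section{Introduction}

Leinster's magnitude \cite{L13} measures the effective number of points of a metric space. Varying the scale of the metric turns this number into a function.

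Consider a metric space $X=\{P_1,\dots,P_n\}$ with distances $d_{ij}$. An \emph{edge} is an unordered pair $e=P_iP_j$ of distinct points, and its \emph{length} is $d(e)=d_{ij}$. For large $t$ the \emph{similarity matrix} $Z=(e^{-td_{ij}})_{i,j}$ is invertible, and adding up the entries of $Z^{-1}$ gives the \emph{magnitude function} $M_X(t)$. We work with the variable $q=e^{-t}$ and write $m_X(q)=M_X(t)$.

This function does not always determine $X$. The two trees with four vertices share it (\cite{L13} Example 2.3.5), and Kodama and O'Hara \cite{KO} showed that it fails to determine the regular $n$-gon for even $n\ge6$. In the positive direction, O'Hara \cite{O1} proved that it determines three-point spaces, two classes of generic spaces, and four-point spaces whose edge lengths have ratios less than $2$.

The proof in \cite{O1} is the only earlier one we know. For three points it computes three derivatives of $M_X$ at $t=0$ and solves the resulting nonlinear system. For generic spaces it reads the triangles and open $3$-paths from the expansion of $m_X$ and assembles the space from them. For four points it finds in turn the edge lengths, the sums of opposite edges, the pairs of opposite edges, and the tetrahedron. This takes a case analysis of cancellations in the expansion, a classification of the ambiguous pairings, and a formula for $M_X'(0^+)$ with two positivity statements.

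In this paper we compare two spaces with the same magnitude function and look at the first place where they differ. For three points a single coefficient then suffices. For four points we keep O'Hara's order of steps, but derive the last three from one exact identity, \eqref{key} below. In it, a discrepancy in the sums contradicts divisibility by $2$, and a discrepancy in the pairs contradicts divisibility by $3$. The classification of cancellations and pairings and all the small-scale analysis thus become unnecessary.

The remaining ingredients are known, and we prove them where they are used. The path expansion is Leinster's (\cite{L19} Proposition 3.9). Our treatment of the generic cases is a shortening of O'Hara's, and keeps his idea of recognizing triangles by their coefficient. That triangles alone suffice, and the cycle expansion of the $4\times4$ determinant, both appear in his work on a different invariant, the spectrum of $Z$ (\cite{O2} Section 3). Recovering points as stars of edges goes back to Whitney \cite{W}; see Boutin and Kemper \cite{BK} for a version concerning distances.

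\section{Main Theorem}

\begin{definition}\label{def_det}
A finite metric space $X$ is \emph{determined by the magnitude function} if every finite metric space $X'$ with $M_{X'}(t)=M_X(t)$ for all large $t$ is isometric to $X$.
\end{definition}

Let $\ell$ denote the least edge length of $X$. Square brackets denote multisets.

\begin{definition}[\cite{O1} Definition 2.3]
We use the following conditions on $X$.
\begin{itemize}
\item[(ri)] $X$ is \emph{rationally independent}: its $\binom n2$ edge lengths satisfy no nontrivial linear relation over $\mathbb Q$.
\item[($\mathrm g_p$)] $X$ is \emph{$p$-generic}: distinct multisets of at most $p$ edges have distinct total lengths.
\item[(svti)] $X$ satisfies the \emph{strict virtual triangle inequality}: every edge is shorter than $2\ell$.
\end{itemize}
\end{definition}

\begin{theorem}[O'Hara, \cite{O1} Theorem 2.4]\label{theorem}
Each of the following implies that an $n$-point metric space $X$ is determined by the magnitude function.
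\begin{enumerate}
\item[\rm(1)] $n=3$.
\item[\rm(2)] $X$ satisfies {\rm(ri)}.
\item[\rm(3)] $X$ satisfies $(\mathrm g_5)$ and {\rm(svti)}.
\item[\rm(4)] $n=4$ and $X$ satisfies {\rm(svti)}.
\end{enumerate}
\end{theorem}

The companion statement in \cite{O1} comes out along the way.

\begin{proposition}[\cite{O1} Proposition 2.5]\label{complete}
A finite metric space whose edges all have the same length is determined by the magnitude function.
\end{proposition}

\begin{remark}
Definition \ref{def_det} says that $M_X$ singles out one isometry class, as in \cite{O1} Remark 2.6. No condition is imposed on $X'$. The original proof of (1) also shows that three derivatives at $t=0$ are enough. That by-product is not part of Theorem \ref{theorem}, and we do not reprove it.
\end{remark}

\section{Proof of the Theorem}

Throughout, $X'$ is a finite metric space with $m_{X'}(q)=m_X(q)$ for small $q>0$, and primes mark quantities belonging to $X'$.

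\subsection{Asymptotic behavior at large scale}

We deal with series $\sum_{r\ge0}c(r)q^r$ that converge absolutely for small $q>0$ and have finitely many exponents below any bound. The \emph{order} of such a series is the least $r$ with $c(r)\ne0$, and $c(r)q^r$ is its \emph{leading term}. The zero series has order $\infty$. A nonzero series is asymptotic to its leading term as $q\to0^+$, so the sum of a series determines its coefficients.

A \emph{$k$-path} $(k\ge0)$ is a sequence of $k+1$ points in which consecutive points differ. Its length is the sum of the lengths of its $k$ steps. When $(n-1)q^\ell<1$, the series $Z^{-1}=\sum_k(-1)^k(Z-I)^k$ converges absolutely. Adding up the entries gives
\[
m_X(q)=\sum_{r\ge0}c_X(r)\,q^r,\qquad
c_X(r)=\sum_{k\ge0}(-1)^k\,\#\{k\text{-paths of length }r\}.
\]
Hence $c_X=c_{X'}$. Since $c_X(0)=n$, the space $X'$ has $n$ points too. We may assume $n\ge2$.

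\begin{lemma}\label{lengths}
If $X$ satisfies {\rm(svti)} or {\rm(ri)}, then $X$ and $X'$ have the same multiset of edge lengths.
\end{lemma}

\begin{proof}
In any space, $\ell$ is the order of $m_X-n$, and for $0<r<2\ell$ the number of edges of length $r$ is $-c_X(r)/2$. So $\ell'=\ell$, and the two spaces have the same edge lengths below $2\ell$, with multiplicity. Under (svti) this accounts for all $\binom n2$ edges.

Under (ri) we have $c_X(d(e))=-2$ for each edge $e$, so $d(e)$ is the length of a path in $X'$. The $\binom n2$ edge lengths of $X'$ therefore span a $\mathbb Q$-vector space of dimension at least $\binom n2$, and $X'$ satisfies (ri) as well. By symmetry, the edge lengths of $X$ and of $X'$ generate the same additive semigroup. In both spaces, by (ri), the edge lengths are exactly the elements of this semigroup that are not sums of two of its elements.
\end{proof}

Conditions (2), (3) and (4) depend only on the multiset of edge lengths, so each of them passes from $X$ to $X'$.

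\subsection{Proof of Part (1) of Theorem \ref{theorem}}

Every permutation of the edges of a triangle comes from a permutation of its vertices. We may therefore identify the points of $X$ and $X'$ so that both $d$ and $d'$ are nondecreasing along the edges $e_1,e_2,e_3$. Suppose that they first differ at $e_i$, say $r=d(e_i)<d'(e_i)$.

In either space, a path of length $r$ with two or more steps uses only edges $e_j$ with $j<i$. The metrics agree on these edges, so such paths contribute equally to $c_X(r)$ and $c_{X'}(r)$. But $X$ has more edges of length $r$ than $X'$ does. Hence $c_X(r)<c_{X'}(r)$, a contradiction. \qed

\subsection{Proof of Parts (2) and (3) of Theorem \ref{theorem}}

Lemma \ref{lengths} gives a length-preserving bijection $\varphi$ from the edges of $X$ to those of $X'$. This settles $n=2$, so let $n\ge3$.

Take three distinct edges, with total length $r$. No other multiset of edges has total length $r$. Under (2) this is clear. Under (3) we have $r<6\ell$, so such a multiset has at most five members and $(\mathrm g_5)$ applies. Thus $-c_X(r)$ counts the $3$-paths that use each of the three edges once. There are six if the edges form a triangle, and at most two otherwise. The same holds in $X'$, so $\varphi$ and $\varphi^{-1}$ preserve triangles.

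Two edges meet exactly when they lie in a common triangle. The $n-1$ edges at a point $P\in X$ meet pairwise and contain no triangle, so the same is true of their images. Let $QR$ and $QS$ be two of the images. Any other image meets both and is not $RS$, so it contains $Q$. Hence $\varphi$ maps the edges at $P$ onto the $n-1$ edges at the point $f(P):=Q$.

Distinct points have distinct sets of edges, so $f$ is injective, hence bijective. The edge $\varphi(P_iP_j)$ contains both $f(P_i)$ and $f(P_j)$, so $f$ is an isometry. \qed

\subsection{Proof of Part (4) of Theorem \ref{theorem}}

The six edges of $X$ fall into three pairs of disjoint, or \emph{opposite}, edges. Let $[a_i,b_i]$ $(i=1,2,3)$ be the lengths in these pairs. Put $s_i=a_i+b_i$, $x_i=q^{a_i}$, $y_i=q^{b_i}$, and
\[
\sigma_p=\sum_i(x_i^p+y_i^p),\qquad U=\sum_i q^{s_i},\qquad
V=\sum_i q^{s_i}(x_i+y_i),\qquad W=2\sum_i q^{2s_i}-U^2.
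\]
Let $T=\sum_{i<j<k}q^{d_{ij}+d_{jk}+d_{ki}}$ be the sum over the four triangles. We write $m=m_X=m_{X'}$ and $\Delta U=U-U'$, and likewise for $V$, $W$ and $T$.

\begin{lemma}
We have
\begin{equation}\label{key}
(1+\sigma_1)\,\Delta U+(m-1)\,\Delta T+\frac m2\,\Delta W=2\,\Delta V.
\end{equation}
\end{lemma}

\begin{proof}
Expand $\det Z$ over permutations. The identity contributes $1$, the transpositions $-\sigma_2$, and the $3$-cycles $2T$. The permutations without fixed points contribute $\sum_iq^{2s_i}-2\sum_{i<j}q^{s_i+s_j}=W$. Thus
\[
\det Z=1-\sigma_2+2T+W.
\]
Let $J$ be the all-ones matrix. Since $Z-J$ has zero diagonal, only the permutations without fixed points contribute to its determinant. This determinant is therefore $2\sum_i w_i^2-(\sum_i w_i)^2$, where $w_i=(x_i-1)(y_i-1)$. Substituting
\[
\sum_i w_i=3-\sigma_1+U,\qquad
\sum_i w_i^2=3-2\sigma_1+\sigma_2+4U-2V+\sum_iq^{2s_i}
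\]
gives
\[
\det(Z-J)=(-3+2\sigma_1-\sigma_1^2+2\sigma_2)+2(1+\sigma_1)U-4V+W.
\]
The matrix $Z^{-1}J$ has rank one and trace $m$, so $\det(Z-J)=(1-m)\det Z$. Subtract from this the same equation for $X'$. By Lemma \ref{lengths} we have $\sigma_p=\sigma_p'$, and so
\[
2(1+\sigma_1)\Delta U-4\Delta V+\Delta W=(1-m)(2\Delta T+\Delta W).
\]
This rearranges to \eqref{key}.
\end{proof}

\medskip\noindent
\textbf{Step 1.} \emph{The two spaces have the same multiset of sums $s_i$.}

Number the pairs so that $s_1\le s_2\le s_3$ and $s_1'\le s_2'\le s_3'$. Suppose that these lists first differ at $i$, say $s_i<s_i'$. They have the same total, so $i\le2$. The order of $\Delta U$ is $s_i$.

Every triangle contains one edge of the $i$-th pair. By (svti), its other two sides together are longer than the other edge of that pair. So $T$ has order greater than $s_i$, and likewise $T'$ has order greater than $s_i'$. Also $W$ and $W'$ have order at least $4\ell>s_i$. It follows from \eqref{key} that $\Delta U$ and $2\Delta V$ have the same leading term.

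If $i=1$ this is impossible, because $\Delta V$ has order greater than $s_1$. If $i=2$, the equality of the totals gives $s_3>s_3'\ge s_2'>s_2$. The leading coefficient of $\Delta U$ is then $1$, whereas that of $2\Delta V$ is even. This proves the claim.

Consequently $\Delta U=\Delta W=0$, and \eqref{key} becomes
\begin{equation}\label{key2}
(m-1)\,\Delta T=2\,\Delta V.
\end{equation}

\medskip\noindent
\textbf{Step 2.} \emph{The two spaces have the same multiset of pairs $[a_i,b_i]$.}

Suppose not. Cancel equal pairs from the two lists until they have none in common. The remaining lists still have the same lengths and the same sums, with multiplicity, and the cancelled pairs contribute nothing to $\Delta V$. Let $s$ be the least remaining sum, attained by $[a,b]$ in $X$ and by $[a',b']$ in $X'$. These pairs differ, so after exchanging the spaces if necessary we may assume
\[
a<a'\le b'<b.
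\]
Then $a'$ and $b'$ are the lengths of two further remaining edges of $X$. These two edges are not opposite, since the lists have no pair in common. Their opposites are thus the last two edges of $X$, and by the minimality of $s$ both have length at least $s-b'=a'$. Hence in $X$, and so in $X'$, one edge has length $a$ and all the others are longer.

Each remaining edge contributes one term to $V$ or $V'$, whose exponent is the sum of its pair plus its own length. This exponent is at least $s+a$. Equality holds exactly when the edge has length $a$ and its opposite has length $b$, which happens once in $X$ and never in $X'$. So $2\Delta V$ has leading coefficient $2$. But $m-1$ has leading term $3$ and $\Delta T$ has integer coefficients, so \eqref{key2} makes this coefficient a multiple of $3$, a contradiction.

\medskip\noindent
\textbf{Step 3.} \emph{The two spaces are isometric.}

By Step 2 we have $\Delta V=0$, so $\Delta T=0$ by \eqref{key2}. Renumber the pairs, in the same way for both spaces, so that $|a_i-b_i|$ is least for $i=3$. Edges from different pairs meet, so we can label the points of each space to have
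\[
d_{12}=a_1,\quad d_{34}=b_1,\qquad d_{13}=a_2,\quad d_{24}=b_2.
\]
We may assume $d_{23}=a_3$ and $d_{14}=b_3$ in $X$, so that
\[
T=x_3(x_1x_2+y_1y_2)+y_3(x_1y_2+y_1x_2).
\]
If the labelings do not define an isometry, then $a_3\ne b_3$ and these two lengths are exchanged in $X'$. By our numbering, $a_i\ne b_i$ for every $i$, and therefore
\[
\Delta T=(x_1-y_1)(x_2-y_2)(x_3-y_3)\ne0.
\]
This contradiction proves Part (4), and with it Theorem \ref{theorem}. \qed

\subsection{Proof of Proposition \ref{complete}}

The space $X$ satisfies (svti). By Lemma \ref{lengths} all the edges of $X'$ have length $\ell$, so any bijection $X\to X'$ is an isometry. \qed

\end{document}
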